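# A one-page proof of Samorodnitsky's modified logarithmic Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samorodnitsky showed that the constant 2 in the logarithmic Sobolev inequality on the Hamming cube can be replaced by an explicit increasing convex function of the normalized entropy. We prove the whole theorem, including the convexity, in about a page. The proof also identifies all cases of equality and shows that every derivative of the function is positive.

## 1. The theorem

Logarithms are natural, and $0\log 0=0$. Expectations on $\{0,1\}^n$ are uniform, $x\sim y$ means that $x$ and $y$ differ in exactly one coordinate, and $\operatorname{Ent}(g)=\mathbb E\, g\log g-\mathbb E g\,\log \mathbb E g$. Let $H(p)=-p\log p-(1-p)\log(1-p)$, and let $H^{-1}$ be the inverse of its restriction to $[0,\frac12]$. For $0<s\le\log 2$ put

$$
C(s)=\frac4s\left(\frac12-\sqrt{H^{-1}(\log 2-s)\bigl(1-H^{-1}(\log 2-s)\bigr)}\right),
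$$

and define $C(0)$ as the limit at $0$.

**Theorem** (Samorodnitsky [S, Theorem 1.2]).

**(a)** *Let $f:\{0,1\}^n\to\mathbb R$ be non-zero, and let $\rho=\dfrac{\operatorname{Ent}(f^2)}{n\,\mathbb E f^2}$. Then*

$$
\mathbb E_x\sum_{y\sim x}\bigl(f(x)-f(y)\bigr)^2\ \ge\ C(\rho)\operatorname{Ent}(f^2).
$$

**(b)** *The function $C$ is increasing and convex, and maps $[0,\log 2]$ onto $[2,\,2/\log 2]$.*

This strengthens Gross's inequality [G], which has $2$ in place of $C(\rho)$.

### Previous proofs

Write $b(s)=sC(s)/2$.

The original proof of (a) uses an auxiliary quadratic form, an intermediate inequality and an extremal argument. The simplest earlier proof I know is that of Polyanskiy and Samorodnitsky [PS, Theorems 1 and 6]. They show that $b$ is increasing and convex, using two substitutions and an auxiliary convexity argument. They then tensorize the case $n=1$ by subadditivity of entropy and Jensen's inequality. Beigi [B, §§4–5] proves a quantum extension of (a) using the same calculus and an induction on $n$.

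These arguments also show that $C$ is increasing. They do not show that $C$ is **convex**, which is the hardest step in [S]. For that fact, [PS, remark after Theorem 7] refers back to [S].

The only earlier proof of convexity I know is the one in [S, §3]. After several reductions, it compares the power series of two expressions involving products of logarithms. The coefficients contain harmonic-type sums, depend on a parity, and are compared in consecutive pairs. The final verification is omitted there as cumbersome.

### What is new

1. **Convexity follows from one formula.** In a suitable parameter, $b''$ is visibly positive and increasing, and $C$ is an average of dilates of $2b'$. This replaces all of [S, §3]. The same formula supplies all the calculus needed for (a). This is the main simplification.
2. **The inequality is one chain of estimates.** It uses the triangle inequality once and Jensen's inequality once. It needs no subadditivity of entropy, tensorization theorem, separate base case or reduction to $f\ge0$.
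3. **The proof gives more.** All derivatives of $C$ are positive, and the extremal functions can be listed. I have not found either statement in the literature.

Two ingredients have earlier sources. Up to notation, the formula for the first derivative $b'$ appears in [PS] and [B]. Replacing the two halves of a function by their norms is the device of Gross's induction [G], also used in [B]. Here it is applied at all levels at once.

Section 2 is the complete proof and uses no result from the references.

## 2. Proof of the theorem

By the definition of $C$ and the symmetry $H(p)=H(1-p)$, we have $C(s)=2b(s)/s$, where

$$
b\bigl(\log 2-H(p)\bigr)=1-2\sqrt{p(1-p)}=\bigl(\sqrt{1-p}-\sqrt p\,\bigr)^2\qquad(0\le p\le 1). \tag{1}
$$

The function $b$ is continuous on $[0,\log 2]$, with $b(0)=0$ and $b(\log 2)=1$.

### Part (b)

For $0<s<\log 2$, write $s=\log 2-H(p)$ with $p=\frac12(1-\tanh\theta)$ and $\theta>0$. Then $H'(p)=\log\frac{1-p}{p}=2\theta$, so

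$$
\frac{ds}{d\theta}=\frac{\theta}{\cosh^2\theta}>0,\qquad b(s)=1-\frac1{\cosh\theta}.
$$

Differentiating twice with respect to $s$ gives

$$
b'(s)=\frac{\sinh\theta}{\theta}=\sum_{k\ge0}\frac{\theta^{2k}}{(2k+1)!},
\qquad
b''(s)=\cosh^2\theta\,\sum_{k\ge1}\frac{2k\,\theta^{2k-2}}{(2k+1)!}. \tag{2}
$$

The last expression is positive and increases with $\theta$, hence with $s$. So $b$ is strictly convex, and $b'$ is increasing and convex. Therefore

$$
C(s)=\frac{2b(s)}{s}=2\int_0^1 b'(us)\,du \tag{3}
$$

is increasing and convex. As $s\to0$ we have $\theta\to0$ and $b'(s)\to1$, so $C(0)=2$. Also $C(\log 2)=2/\log 2$. By continuity, the stated properties of $b$ and $C$ hold on the closed interval. ∎

### Part (a)

Scale $f$ so that $\sum_x f(x)^2=1$. Then

$$
2^n\operatorname{Ent}(f^2)=n\rho=n\log 2+\sum_x f(x)^2\log f(x)^2 .
$$

Multiplied by $2^{n-1}$, the claim says that the sum of $(f(x)-f(y))^2$ over the edges $\{x,y\}$ of the cube is at least $n\,b(\rho)$.

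For a binary word $v$ of length at most $n$, let $f_v$ be the vector $(f(vw))_w$ of values of $f$ on the strings beginning with $v$. Let $m_v=\|f_v\|^2$ be its squared Euclidean norm. Sums over $v$ below run over the words of length less than $n$ with $m_v>0$. For these words $m_v=m_{v0}+m_{v1}$, and we put $\rho_v=\log 2-H(m_{v1}/m_v)$. Then

$$
\sum_v m_v=n,\qquad \sum_v m_v\rho_v=n\rho. \tag{4}
$$

The first identity holds because each of the $n$ lengths contributes $1$. The second is the chain rule for entropy: the terms

$$
-m_vH(m_{v1}/m_v)=m_{v0}\log m_{v0}+m_{v1}\log m_{v1}-m_v\log m_v
$$

telescope to $\sum_x f(x)^2\log f(x)^2$. In particular, (4) shows that $\rho\in[0,\log 2]$.

Every edge has the form $\{v0w,\,v1w\}$ for exactly one pair of words $v,w$. By the triangle inequality, then (1), then Jensen's inequality with (4),

$$
\begin{aligned}
\sum_{\text{edges }\{x,y\}}\bigl(f(x)-f(y)\bigr)^2
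&=\sum_v\|f_{v0}-f_{v1}\|^2\\
&\ge\sum_v\bigl(\sqrt{m_{v0}}-\sqrt{m_{v1}}\,\bigr)^2
=\sum_v m_v\,b(\rho_v)\ \ge\ n\,b(\rho).
\end{aligned} \tag{5}
$$

This completes the proof of the theorem. ∎

## 3. Consequences of the proof

Nothing in this section is needed for the theorem.

### Higher derivatives

**Proposition 1.** *Every derivative of $C$ is positive on $(0,\log 2)$.*

*Proof.* Consider the everywhere convergent series $\sum_{k\ge0}a_k\theta^{2k}$ with all $a_k>0$. This class contains $b'$ by (2). It is preserved by the operator

$$
\frac{d}{ds}=\cosh^2\theta\cdot\frac1\theta\,\frac{d}{d\theta}.
$$

Hence, for every $j\ge0$, the derivative $b^{(j+1)}$ is positive on $(0,\log 2)$ and bounded near $0$. Differentiating (3) under the integral sign gives

$$
C^{(j)}(s)=2\int_0^1u^j\,b^{(j+1)}(us)\,du>0. \qquad ∎
$$

### Equality

In [S], part (a) is shown to be asymptotically tight. It is also known that non-negative tensor powers give equality; see the remarks after the logarithmic Sobolev theorem in [B]. Up to sign and the symmetries of the cube, there are no other cases. Below, $d$ is the Hamming distance and $0^0=1$.

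**Proposition 2.** *Equality holds in (a) if and only if $f(x)=c\,t^{\,d(x,z)}$ for some $c\neq0$, $t\in[0,1]$ and $z\in\{0,1\}^n$. It is attained for every $n$ and every $\rho\in[0,\log 2]$.*

*Proof.* The first inequality in (5) is an equality exactly when, for each $v$, one of $f_{v0},f_{v1}$ is $t_v$ times the other for some $t_v\in[0,1]$. In that case

$$
\rho_v=\log 2-H\!\left(\frac{t_v^2}{1+t_v^2}\right),
$$

and this formula defines a bijection from $[0,1]$ to $[0,\log 2]$. Since $b$ is strictly convex, the second inequality in (5) is then an equality exactly when all the $t_v$ have a common value $t$.

The listed functions satisfy these conditions, and varying $t$ gives every value of $\rho$.

Conversely, suppose the conditions hold. Choose $z_1,\dots,z_n$ in turn so that $f_{v(1-z_i)}=t\,f_{vz_i}$ for $v=z_1\cdots z_{i-1}$. Changing the coordinates of $x$ to those of $z$ from left to right gives $f(x)=t^{\,d(x,z)}f(z)$. ∎

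### The Faber–Krahn inequality

The main application in [S] follows at once. Suppose that a non-zero $f$ is supported on $A\subseteq\{0,1\}^n$. A probability distribution on $A$ has entropy at most $\log|A|$, so $\rho\ge\log 2-\frac1n\log|A|$. Since $b$ is increasing by (2), part (a) gives

$$
\frac{\mathbb E_x\sum_{y\sim x}(f(x)-f(y))^2}{\mathbb E f^2}\ \ge\ 2n\,b(\rho)\ \ge\ 4n\left(\frac12-\sqrt{q(1-q)}\right),
\qquad q=H^{-1}\!\left(\frac{\log|A|}{n}\right).
$$

This is the lower bound of [S, Theorem 1.4]. Friedman and Tillich [FT] showed that Hamming balls attain it up to an additive $o(n)$.
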